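\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large \bf Interacting Constituents and the\\[1mm] Threshold for Cosmic Acceleration}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Interactions between the particles of the cosmic fluid contribute to its pressure, and truncated virial expansions have suggested that they can accelerate the universe. In this work the question is treated without expansions and without assuming equilibrium, for classical particles with finite-range forces which are created and destroyed at a rate $\Gamma$ in a photon bath. For a given interaction strength, the answer is governed by the number $\cN$ of particles within the range of the force. A negative pressure is shown to imply entropy production, so that it can occupy at most a fraction of order $(H/\Gamma)e^{C\cN}$ of the $e$-folds, $H$ being the expansion rate. A model is presented which, once $\cN$ exceeds a multiple of $\ln(\Gamma/H)$, inflates for any prescribed number of $e$-folds and then becomes radiation dominated. The threshold for acceleration is therefore of order $\ln(\Gamma/H)$.

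\vskip 0.4cm \noindent {\bf Keywords}: Cosmology, Statistical Mechanics, Negative Pressure, Entropy Production
\end{abstract}

\section{Introduction}

The standard model of Cosmology describes the universe, on large scales, by the interval $ds^2=dt^2-a^2(t)\,d\vec y^{\,2}$.\footnote{We take flat space-sections, no cosmological constant, and $c=\hbar=k_B=1$.} The expansion rate $H=\dot a/a$ is tied to the energy density $\rho$ and the pressure $p$ by the Friedmann equations,
\begin{equation}
H^2=\frac{8\pi G}{3}\rho~,\qquad
\frac{\ddot a}{a}=-\frac{4\pi G}{3}(\rho+3p)=-\frac{H^2}{2}-4\pi G\,p~.
\label{fried}
\end{equation}
Acceleration thus needs a negative pressure. The motion of particles cannot supply one, but the attraction between them might.

Aldrovandi, Cuzinatto and Medeiros \cite{ACM} proposed to bring such forces into Eqs.~(\ref{fried}) through the cluster expansion, under the hypothesis that the reaction rate $\Gamma$ is much larger than $H$. Their toy-model of photons and nucleons, truncated at third order, accelerates and then turns into radiation. They later found a negative pressure also with measured hadronic phase-shifts \cite{ACM2}. D\'{\i}ez-Tejedor and Feinstein \cite{DF} had obtained acceleration from short-range forces in a mean-field treatment.

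There are results in the opposite direction. The pressure is non-negative in equilibrium \cite{Ruelle}, and Stepanyan \cite{Step} has extended this to the adiabatic pressure of a quantum system held by inert walls. Out of equilibrium, Pacher, Stein-Schabes and Turner \cite{PST} excluded inflation by the viscosity of a weakly interacting mixture. The recent no-go theorem of Gallerani \textit{et al.}\ \cite{GGMR} applies when the source is built from a one-particle distribution. None of these covers a correlated fluid, without walls, which expands at a finite rate. Such a fluid can be stretched or supercooled, and supercooling is a classical route to inflation \cite{Guth,LS}. Its duration is usually estimated by applying nucleation theory to a given effective potential, as in \cite{LOR}.

We treat here the full many-body problem. Let $\cN$ be the typical number of particles within the range of the force. With the strength of the interaction held fixed, we find that \textbf{one $e$-fold of acceleration requires $\cN\gtrsim\ln(\Gamma/H)$, and there are interactions for which this is also enough}. The necessary condition makes no assumption on the phase diagram or on the way the fluid relaxes. The sufficient condition yields, without any truncation, the history sought in \cite{ACM}: an acceleration caused by the interactions and followed by a radiation era. To our knowledge, neither has been proved before.

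Section \ref{sec-abs} recalls why the usual descriptions give no acceleration and sets up the many-body dynamics. The necessary condition is derived in section \ref{sec-dur}. Section \ref{sec-ex} presents the model which attains it, and section \ref{sec-fin} discusses the scope of the results. The Appendix verifies our hypotheses for two families of interactions.

\section{Absence of acceleration in the usual descriptions\label{sec-abs}}

As in \cite{ACM}, the fluid has two parts. The first is a bath of photons at temperature $T=1/\beta$, with $\rho_\gamma=3p_\gamma=\pi^2T^4/15$. The second is a classical gas of interacting constituents. We place both in a periodic comoving box of volume $V=L^3$. The box is large, and no constant below depends on $L$.

A particle is a point $z=(\vec x,\vec k)$ of phase space, and a configuration is a finite set $\eta=\{z_1,\dots,z_N\}$. Its energy is
\begin{equation}
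\cE(\eta)=\sum_{i=1}^N E(k_i)+U(\vec x_1,\dots,\vec x_N)~,
\label{energy}
\end{equation}
where $E=\sqrt{k^2+m^2}$ or $E=m+k^2/2m$. The interaction $U$ is translation invariant and may contain many-body terms. With $g$ the degeneracy, we write
\begin{equation}
dz=g\,\frac{d^3x\,d^3k}{(2\pi)^3}~,\qquad
\int d\eta=\sum_{N\geq0}\frac{1}{N!}\int dz_1\cdots dz_N~,
\end{equation}
and $\zeta(T)=g\int e^{-\beta E}d^3k/(2\pi)^3$ for the density of the ideal gas.

\subsection{Fluids in equilibrium}

At zero chemical potential the partition function is $\Xi=\int d\eta\,e^{-\beta\cE}$. The empty configuration contributes $1$ and all the others contribute positively. The pressure of the constituents therefore obeys the textbook inequality \cite{Ruelle}
\begin{equation}
p_c=\lim_{V\to\infty}\frac{T}{V}\ln\Xi\;\geq\;0~,
\label{pos}
\end{equation}
and (\ref{fried}) gives $\ddot a<0$. The same holds in a quantum system, where the vacuum contributes $1$ to the trace.

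The negative pressures of \cite{ACM,ACM2} are consequently not those of the ensemble from which they were computed. In the toy-model one can see something the truncation misses. Its potential has a core of $0.4$ fm and a well of depth $V_0=75.6$ MeV reaching out to $1.7$ fm. Place $27$ nucleons on a cubic array of spacing $0.45$ fm. All $351$ pairs lie in the well, so the energy at rest is $27m-351V_0\simeq-1.2$ GeV. The Boltzmann factor of this cluster grows as $T$ falls, and it is absent at third order.

Inequality (\ref{pos}) does not close the question. The condition $\Gamma\gg H$ does not guarantee equilibrium, because a metastable state can outlive $1/\Gamma$ by an exponentially large factor.

\subsection{Fluids out of equilibrium}

A one-particle distribution always gives a positive pressure \cite{GGMR}. We therefore keep the complete probability density $P(\eta,t)$, which contains all the correlations. It is taken to be translation invariant, and $\av{\cdot}$ denotes its averages. Two processes make it evolve.

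\begin{enumerate}
\item \textit{Motion.} The particles follow Hamilton's equations for (\ref{energy}), the canonical variables being $\vec x/a$ and $a\vec k$. This is the usual dynamics in comoving coordinates \cite{Peebles}.

\item \textit{Exchange with the bath.} Let $u=U(\eta\cup z)-U(\eta)$ be the interaction energy needed to insert $z$. The particle $z$ is destroyed at a rate $\Gamma_z(\eta)$ and created at the rate $\Gamma_z(\eta)e^{-\beta(E+u)}dz$, as detailed balance demands. The energy $E+u$ goes to, or comes from, the photons. We only assume
\begin{equation}
\Gamma_z(\eta)\geq\Gamma\min\left(1,e^{\beta u}\right)~,
\label{rate}
\end{equation}
which allows both a constant rate and the Metropolis rate.
\end{enumerate}

The second process is a spatial birth-and-death process \cite{Preston}, and its equilibrium is the ensemble used in \cite{ACM}. For $U=0$ and $\Gamma_z=\Gamma$, the model gives the Boltzmann equation in relaxation-time form.

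The pressure measures the response of (\ref{energy}) to a change of $a$. Let $e^\lambda\eta$ be the configuration with all distances multiplied by $e^\lambda$, and put
\begin{equation}
W(\eta)=\frac{d}{d\lambda}U(e^\lambda\eta)\Big|_{\lambda=0}~,\qquad
\Pi(\eta)=\frac13\Big[\sum_ik_iE'(k_i)-W(\eta)\Big]~.
\end{equation}
The sources in (\ref{fried}) are $\rho=\rho_\gamma+\rho_c$ and $p=p_\gamma+p_c$, with $\rho_c=\av{\cE}/V$ and $p_c=\av{\Pi}/V$. We also write $\rho_{kin}=\av{\sum_iE(k_i)}/V$.

Define $f\geq0$ by $P=f^2e^{-\beta\cE}$. The net flow of probability from $\eta\cup z$ to $\eta$ is
\begin{equation}
j(z,\eta)=\Gamma_z(\eta)\,e^{-\beta\cE(\eta\cup z)}\left[f^2(\eta\cup z)-f^2(\eta)\right]~.
\end{equation}
Since $\dot\cE=-3H\Pi$ along the motion, the energy balance reads
\begin{equation}
\dot\rho_\gamma+4H\rho_\gamma=\Theta=-\dot\rho_c-3H(\rho_c+p_c)~,\qquad
\Theta=\frac1V\int d\eta\,dz\,j\,(E+u)~.
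\label{heat}
\end{equation}
This fixes $T(t)$ and makes the two equations (\ref{fried}) consistent.

The entropy density is $s=4\rho_\gamma/3T-V^{-1}\int d\eta\,P\ln P$. By Liouville's theorem the motion does not change $sV$. The exchange contributes $j\ln[P(\eta\cup z)/P(\eta)]$ to the entropy of the constituents and $j\beta(E+u)$ to that of the photons. Hence
\begin{equation}
\dot s+3Hs=\sigma\equiv\frac1V\int d\eta\,dz\;j\,\ln\frac{f^2(\eta\cup z)}{f^2(\eta)}\;\geq\;0~.
\label{second}
\end{equation}
We consider solutions of finite energy and entropy, for which these balances hold. We shall also need Gibbs' inequality relative to an ideal gas at an arbitrary temperature $T'$,
\begin{equation}
s\leq\frac{4\rho_\gamma}{3T}+\frac{\rho_{kin}}{T'}+\zeta(T')~.
\label{gibbs}
\end{equation}

\section{On the duration of a negative pressure\label{sec-dur}}

We describe an interaction by a range $b$ and an energy scale $J$. Given a reference density $n_0$, we set
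\begin{equation}
\cN=n_0b^3\geq1~,\qquad Q(\vec x)=1+N_b(\vec x)/\cN~,
\end{equation}
where $N_b(\vec x)$ counts the particles within distance $b$ of $\vec x$. For disjoint configurations we write $U(\xi|\omega)=U(\xi\cup\omega)-U(\xi)-U(\omega)$, and likewise for $W$. An interaction will be called \textit{admissible} if it has three properties.

\begin{enumerate}
\item[(I)] \textit{Finite range and bounded attraction.} One has $U(\emptyset)=0$, and $U\geq0$ for a single particle. Moreover,
\begin{equation}
\max\left\{-U(\xi|\omega),\,W(\xi|\omega)\right\}\leq J\,{\sum}'Q(\vec x)~,
\end{equation}
where the sum runs over the particles of $\xi$ within $b$ of $\omega$, and $Q$ is evaluated in $\xi\cup\omega$. If there are no such particles, $U(\xi|\omega)=0$.

\item[(II)] \textit{Finite tensile strength.} For $N$ particles, $W(\xi)\leq JN$.

\item[(III)] \textit{Finite stiffness.} If $W(\xi)\geq0$ and $0\leq\lambda\leq1/2$, then
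\begin{equation}
U(e^{-\lambda}\xi)\leq U(\xi)-\lambda W(\xi)+J\lambda^2N~.
\end{equation}
\end{enumerate}

The ratio $J/T$ need not be small. Every smooth finite-range pair potential with a repulsive core $r^{-q}$, $q>3$, is admissible, whatever the depth of its well (see the Appendix).

Of the state we ask only that the density and the number of close pairs be bounded in terms of $n_0$:
\begin{equation}
\frac1V\Big\langle\sum_{\vec x\in\eta}Q(\vec x)\Big\rangle\leq Mn_0~,\qquad M\geq1~.
\label{moment}
\end{equation}

\subsection{Entropy production under tension}

We shall prove the following. \textit{Let the interaction be admissible, with $J\geq T$, and let $0<\epsilon\leq1$. In every state obeying (\ref{moment}),}
\begin{equation}
p_c\leq-\epsilon Jn_0\quad\Longrightarrow\quad
\sigma\geq\Gamma n_0\exp\left[-c\left(\frac JT+\frac{\zeta}{n_0}\right)\cN\right]~,
\label{main}
\end{equation}
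\textit{where $c$ depends only on $\epsilon$ and $M$.}

The physical idea is the balance between volume and surface energy in Griffith's theory of fracture \cite{Griffith}: a large enough block under tension lowers its energy by shrinking away from its surroundings. A state which nevertheless favors the stretched block violates detailed balance. The use of entropy production to compare probabilities inside a block goes back to \cite{Holley,GPV}, and the last step below is a path estimate of the kind used in \cite{DS}.

Fix the numbers
\begin{equation}
\alpha=\frac{\epsilon^2}{16M}~,\qquad
\lambda=\frac{\epsilon\alpha}{16M}~,\qquad
\kappa=\frac{24M}{\alpha\lambda\epsilon}~.
\label{const}
\end{equation}
For $L\geq4\kappa b$ the box can be divided into equal cubes of side $R$, with $\kappa b\leq R\leq2\kappa b$. Put $\nu=n_0R^3$. Choose one cube and write $\eta=\xi\cup\omega$, where $\xi$ consists of the $N$ particles inside it. Let $Z$ be the sum of $Q$ over $\xi$, and let $X$ be the part of that sum coming from particles within $b$ of the faces. In both, $Q$ is evaluated in $\eta$. By (\ref{moment}),
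\begin{equation}
\av Z\leq M\nu~,\qquad\av X\leq6M\nu/\kappa~,\qquad\av{N^2}\leq8M\nu^2~.
\label{ZX}
\end{equation}
For the last bound, split the cube into at most $8(R/b)^3$ cells of diameter at most $b$. The Schwarz inequality then gives $N^2\leq8(R/b)^3\sum_\xi N_b\leq8\nu Z$.

\medskip\noindent\textit{(i) Stretched blocks are common.} Assembling the cubes one at a time and using (I), we see that $W(\eta)$ is at most the sum of $W(\xi)+JX$ over all cubes. Thus $p_cR^3\geq\av{\Pi(\xi)}-J\av X/3$. As $2M/\kappa\leq\epsilon/4$, the hypothesis on $p_c$ gives $-\av{\Pi(\xi)}\geq3\epsilon J\nu/4$.

Let $P_0$ be the probability that $\Pi(\xi)<-\epsilon J\nu/4$. By (II), $-\Pi(\xi)\leq JN/3$ always, so that
\begin{equation}
\tfrac34\,\epsilon J\nu\leq\tfrac14\,\epsilon J\nu+\tfrac13J\sqrt{\av{N^2}P_0}
\leq\tfrac14\,\epsilon J\nu+J\nu\sqrt{MP_0}~.
\end{equation}
Hence $P_0\geq4\alpha$. Now let $A$ be the set of configurations with
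\begin{equation}
\Pi(\xi)<-\epsilon J\nu/4~,\qquad Z\leq M\nu/\alpha~,\qquad X\leq\lambda\epsilon\nu/4~.
\label{setA}
\end{equation}
By (\ref{const}), (\ref{ZX}) and Markov's inequality, each of the last two conditions fails with probability at most $\alpha$. Therefore $A$ has probability at least $2\alpha$.

\medskip\noindent\textit{(ii) Shrinking lowers the energy.} Measure positions from the center of the cube, and send each particle of $\xi$ to $(e^{-\lambda}\vec x,e^{\lambda}\vec k)$. Call the result $\xi'$ and put $\eta'=\xi'\cup\omega$. The map $\eta\to\eta'$ is one-to-one and preserves $d\eta$.

On $A$ we have $0\leq\sum_\xi kE'<W(\xi)\leq JN$, so (III) applies. Both dispersion relations satisfy $(k\partial_k)^2E\leq2k\partial_kE$. For $\lambda\leq1/2$ this gives $E(e^\lambda k)\leq E(k)+(\lambda+3\lambda^2)kE'(k)$. Adding the kinetic and potential terms,
\begin{equation}
\cE(\xi')\leq\cE(\xi)+3\lambda\Pi(\xi)+4J\lambda^2N~.
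\end{equation}
The shrunken block is at a distance of at least $\lambda R/4>b$ from $\omega$. By (I), $U(\xi'|\omega)=0$, while $U(\xi|\omega)\geq-JX$. Since $N\leq Z$, conditions (\ref{setA}) give
\begin{equation}
\cE(\eta')-\cE(\eta)\leq\left(-\tfrac34+\tfrac14+\tfrac14\right)\lambda\epsilon J\nu\leq-\frac{6T}{\alpha}~,
\end{equation}
where we used $J\geq T$ and $\nu\geq\kappa$. In particular, $e^{-\beta\cE(\eta)}\leq\frac{\alpha}{2}\,e^{-\beta\cE(\eta')}$ on $A$.

\medskip\noindent\textit{(iii) The function $f$ must vary.} We compare both $\eta$ and $\eta'$ with $\omega$, in which the cube is empty:
\begin{equation}
f^2(\eta)\leq2f^2(\eta')+4[f(\eta)-f(\omega)]^2+4[f(\eta')-f(\omega)]^2~.
\end{equation}
Multiply by $e^{-\beta\cE(\eta)}$ and integrate over $A$. The left side gives at least $2\alpha$. By (ii), the first term on the right gives at most $\alpha$, and in the last term we may replace $\cE(\eta)$ by $\cE(\eta')$ and change variables.

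The particles of $\xi'$ have no neighbors in $\omega$, so $Z(\eta')\leq N(1+N/\cN)$. Both $A$ and its image therefore lie in the set where $Z\leq Z_*\equiv2M^2\nu^2/(\alpha^2\cN)$. We obtain
\begin{equation}
\alpha\leq8I~,\qquad I\equiv\int_{Z\leq Z_*}d\eta\;e^{-\beta\cE(\eta)}\,[f(\eta)-f(\omega)]^2~.
\label{Ilow}
\end{equation}

\medskip\noindent\textit{(iv) A varying $f$ produces entropy.} Use (\ref{rate}), translation invariance and the inequality $(x^2-y^2)\ln(x^2/y^2)\geq4(x-y)^2$ in (\ref{second}). The result is
\begin{equation}
\sigma R^3\geq4\Gamma\cD~,\qquad
\cD=\int d\eta\int_{\rm cube}dz\;\mu(z,\eta)\,[f(\eta\cup z)-f(\eta)]^2~,
\label{Dir}
\end{equation}
where $\mu(z,\eta)=\min\{e^{-\beta\cE(\eta\cup z)},\,e^{-\beta\cE(\eta)-\beta E(k)}\}$.

Fill the cube one particle at a time, $\eta_l=\omega\cup\{z_1,\dots,z_l\}$. Then
\begin{equation}
[f(\eta)-f(\omega)]^2\leq N\sum_{l=1}^N[f(\eta_l)-f(\eta_{l-1})]^2~.
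\end{equation}
By (I), the $l$-th insertion has $u\geq-JQ(\vec x_l)$. When $Z\leq Z_*$, any sum of these insertion energies is at least $-JZ_*$. It follows that, for each $l$,
\begin{equation}
e^{-\beta\cE(\eta)}\leq e^{\beta JZ_*}\,\mu(z_l,\eta_{l-1})\prod_{i>l}e^{-\beta E(k_i)}~.
\end{equation}
Insert these two bounds in $I$ and drop the restriction on $Z$. Each particle with $i>l$ integrates to $\zeta R^3$. Let $\cD_l$ be the part of $\cD$ in which the cube holds $l-1$ particles before the insertion. Then
\begin{equation}
I\leq e^{\beta JZ_*}\sum_{l\geq1}\cD_l\sum_{N\geq l}\frac{(l-1)!}{(N-1)!}(\zeta R^3)^{N-l}
\leq e^{\beta JZ_*+\zeta R^3}\,\cD~,
\label{Iup}
\end{equation}
because $(l-1)!\,(N-l)!\leq(N-1)!$.

Equations (\ref{Ilow}), (\ref{Dir}) and (\ref{Iup}) give $\sigma\geq\Gamma n_0(\alpha/2\nu)\,e^{-\beta JZ_*-\zeta R^3}$. Finally, $\nu\leq8\kappa^3\cN$ and $\alpha/2\nu\geq e^{-2\nu/\alpha}$. This proves (\ref{main}), with $c=144M^2\kappa^6/\alpha^2$.

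\subsection{Bound on the number of $e$-folds\label{sec-efold}}

Consider a period of $\ell$ $e$-folds during which $0<H\leq H_0$ and $T_1\leq T\leq T_2\leq J$. Suppose that (\ref{moment}) holds and that $|s|\leq Mn_0$. Whenever $p\leq0$ we have $p_c\leq-p_\gamma(T_1)$. Inequality (\ref{main}) then gives $\sigma\geq\Gamma n_0e^{-C_*\cN}$, with
\begin{equation}
C_*=c(\epsilon,M)\left[\frac{J}{T_1}+\frac{\zeta(T_2)}{n_0}\right]~,\qquad
\epsilon=\min\left\{1,\frac{p_\gamma(T_1)}{Jn_0}\right\}~.
\end{equation}
On the other hand, integration of (\ref{second}) shows that $\int\sigma\,dt\leq Mn_0(2+3\ell)$. This limits the total time spent with $p\leq0$.

Multiplying that time by $H_0$, we reach our first conclusion. \textit{For any admissible interaction and any initial correlations, the number $\ell_-$ of $e$-folds with $p\leq0$ obeys}
\begin{equation}
\ell_-\leq M(2+3\ell)\,\frac{H_0}{\Gamma}\,e^{C_*\cN}~.
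\label{efold}
\end{equation}
\textit{In particular, one full $e$-fold of acceleration requires}
\begin{equation}
\cN\geq\frac{1}{C_*}\ln\frac{\Gamma}{5MH_0}~.
\label{nec}
\end{equation}

Of the evolution we have used only $\dot s+3Hs\geq\sigma$. Further processes which respect the second law, such as elastic scattering by the photons, leave (\ref{efold}) intact. Supercooled phases, stretched solids and viscous stresses are all covered at once.

For the pair potentials of the Appendix, a suitable $M$ follows from an upper bound on $\rho$ and a lower bound on the initial entropy. For each such potential, then, $\ell_-=O(H_0/\Gamma)$. The acceleration disappears in the quasi-static limit, even if the fluid is prepared far from equilibrium.

\section{Example of interaction-driven inflation\label{sec-ex}}

We now show that the logarithm in (\ref{nec}) is the true order of the threshold. Take $E=\sqrt{k^2+m^2}$ with $m>0$, a constant rate $\Gamma_z=\Gamma$, and the saturating interaction
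\begin{equation}
U=B\int\Phi\big(\psi(\vec y)\big)\,d^3y~,\qquad
\psi(\vec y)=\frac1\cN\sum_ih\left(\frac{|\vec y-\vec x_i|}{b}\right)~.
\label{model}
\end{equation}
Here $B>0$, and $\Phi(\psi)=1-(1-\psi)^3$ for $\psi\leq1$, while $\Phi=1$ beyond. The function $h$ is smooth and non-increasing, equal to $1$ up to $1/4$ and to $0$ from $1/2$ on. Each particle carries a cloud which costs energy, and particles attract because they can share their clouds.

This is a smoothed form of the Widom--Rowlinson model \cite{WR}, whose critical droplets are studied in \cite{HJKP}. That a long range produces long-lived metastable states was proved, in a static setting, by Penrose and Lebowitz \cite{PL}. Here we have to control the fluid in an arbitrarily large volume, coupled to the Friedmann equations.

At $t=0$ let the photons have any temperature $T_0$, and let the constituents be distributed as an ideal gas at that temperature. Write $\rho_{th}=\rho_\gamma+\rho_{kin}$, and let $\rho_0$, $a_0$ and $H_0>0$ be the initial values of $\rho_{th}$, $a$ and $H$.

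\textit{Given $\ell>0$ and $0<\theta<1/3$, there are constants $n_0$ and $C_0$, independent of $b$, $\Gamma$ and $H_0$, with the following property. If $\Gamma\geq H_0$ and}
\begin{equation}
\cN\geq32\ln\frac{\Gamma+1/b}{H_0}+C_0~,
\label{suf}
\end{equation}
\textit{then $w=p/\rho$ satisfies}
\begin{equation}
0<1+w\leq\frac{2\rho_0}{B}\left(\frac{a_0}{a}\right)^3+\theta
\label{w}
\end{equation}
\textit{during the first $\ell$ $e$-folds, and $w\to1/3$ as $t\to\infty$.}

The expansion thus accelerates from the moment $(a/a_0)^3\geq6\rho_0/B$ at least until the $\ell$-th $e$-fold, and $\ell$ is arbitrary. The derivation applies to every solution of the coupled equations.\footnote{For prescribed continuous $a(t)$ and $T(t)$, the process is constructed in step (ii). The creation rate is bounded and the forces are Lipschitz, so the averages in (\ref{fried}) and (\ref{heat}) are bounded and depend continuously on these two functions. Schauder's theorem gives a self-consistent solution for a short time, and the bounds of step (i) allow it to be continued.} Below, $C$ denotes constants independent of $b$, $\Gamma$ and $H_0$.

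\medskip\noindent\textit{(i) The temperature stays in a fixed interval.} Rescaling $\vec y$ in (\ref{model}) gives
\begin{equation}
U(e^\lambda\eta)=Be^{3\lambda}\int\Phi(\psi_\lambda)\,d^3y~,\qquad
W=3U+B\int\Phi'(\psi)\,\psi'\,d^3y~.
\label{scale}
\end{equation}
Here $\psi_\lambda$ is obtained by multiplying the argument of $h$ by $e^\lambda$, and $\psi'=\partial_\lambda\psi_\lambda|_{\lambda=0}\leq0$. The quantities
\begin{equation}
D=B-\av U/V~,\qquad Y=\av{U-W/3}/V
\end{equation}
are therefore non-negative, and only regions with $\psi<1$ contribute to them. In terms of $D$ and $Y$,
\begin{equation}
\rho=\rho_{th}+B-D~,\qquad\rho_{th}\leq\rho+p\leq\tfrac43\,\rho_{th}+Y~.
\label{rhop}
\end{equation}
So $\rho$ and $H$ decrease, and $T\leq T_2$, where $\rho_\gamma(T_2)=\rho_0+B$.

During the first $\ell$ $e$-folds, (\ref{second}) gives $s\geq s(0)e^{-3\ell}>0$. Choose $T'$ in (\ref{gibbs}) so that $\zeta(T')$ is half of this number. It follows that $\rho_{th}\geq\rho_1$, with $\rho_1>0$ independent of the interaction. The $\ell$ $e$-folds are then completed in a time $t_\ell\leq C/H_0$.

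In this model $u\geq0$, and $ue^{-\beta u}\leq T$. The power delivered to the photons thus obeys
\begin{equation}
\Theta\geq\Gamma\left[\rho_{kin}-\chi(T)\right]~,\qquad
\chi(T)=g\int\frac{d^3k}{(2\pi)^3}\,(E+T)\,e^{-\beta E}~.
\label{theta}
\end{equation}
With $H\leq\Gamma$, Eq.~(\ref{heat}) gives $\dot\rho_\gamma\geq\Gamma[\rho_1-5\rho_\gamma-\chi(T)]$. The right side is positive below some temperature $T_1\leq T_0$, again independent of the interaction. Hence $T\geq T_1$ up to $t_\ell$. We now choose
\begin{equation}
n_0=\zeta(T_1)/16000~.
\end{equation}

\medskip\noindent\textit{(ii) Comparison with a free gas.} On the same background $a(t)$, $T(t)$, consider a free gas with the same initial particles. New ones appear at the rate $\Gamma e^{-\beta E}dz$, and each particle has an independent exponential lifetime of mean $1/\Gamma$. At every time this gas is a Poisson distribution of points \cite{Kingman}. Its density obeys $\dot n_f+3Hn_f=\Gamma(\zeta-n_f)$, so that
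\begin{equation}
4000\,n_0=\zeta(T_1)/4\leq n_f\leq\zeta(T_2)\qquad(t\leq t_\ell)~.
\label{nf}
\end{equation}
The interacting gas is obtained by accepting each newborn particle with probability $e^{-\beta u}\leq1$ and letting it move under the forces. Each interacting particle has a free twin, born at the same point and destroyed at the same time.

Suppose that $\psi\geq1$ everywhere within $b/2$ of some point. A particle at that point then feels no force, and a birth there has $u=0$. The two gases can therefore begin to differ only near a hole, meaning a region with $\psi<1$.

Divide the time up to $t_\ell$ into $K$ steps of length $\tau=\min(1/\Gamma,b)/100$, so that
\begin{equation}
K\leq C\,(\Gamma+1/b)/H_0~.
\label{K}
\end{equation}
Within a step we use comoving coordinates, normalized to physical lengths at its start. In one step $a$ grows by a factor of at most $e^{0.01}$. No particle moves more than $b/100$, whatever the force, because its speed is below $1$.

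At the start of step $i=0,\dots,K-1$, cover the ball of radius $r_i=(3K+2-3i)b$ about the origin with cubes of side $b/10$. Call the history \textit{regular} if, in every step, each cube contains at least $\cN$ free particles which survive that step. By (\ref{nf}), the number $N'$ of these survivors is a Poisson variable of mean at least $3\cN$. The probability that $N'<\cN$ is at most
\begin{equation}
e^{\cN}\big\langle e^{-N'}\big\rangle\leq e^{\cN-3\cN(1-1/e)}\leq e^{-\cN/2}~.
\end{equation}
There are at most $CK^4$ cubes in all. A history is thus irregular with probability
\begin{equation}
\delta\leq CK^4e^{-\cN/2}~.
\label{delta}
\end{equation}

Take a regular history, and suppose that the two gases coincide inside the radius $r_i$ at the start of step $i$. This is true for $i=0$. Any point inside $r_i-b$ then has $\cN$ surviving interacting particles within $b/5$. These stay within a physical distance $e^{0.01}(b/5+b/100)<b/4$ of it, so $\psi\geq1$ there throughout the step.

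Inside $r_i-2b$, consequently, there are no forces and all births are accepted. If a particle of either gas visits the ball of radius $r_i-3b$ during the step, it and its twin remain in this force-free region. The gases therefore coincide inside $r_i-3b=r_{i+1}$ throughout the step. The expansion only enlarges that ball, so the argument can be repeated. We conclude that, in a regular history, $\psi(0)\geq1$ and the gases coincide within $2b$ of the origin up to $t_\ell$.

\medskip\noindent\textit{(iii) The accelerated period.} Let $N_*$ be the number of interacting particles within $2b$ of the origin at a time $t\leq t_\ell$. Their twins lie within $2b+2e^\ell t_\ell\leq CKb$. So $N_*$ never exceeds a Poisson variable of mean at most $CK^3\cN$. By the Schwarz inequality, the irregular histories contribute at most $CK^3\cN\sqrt\delta$ to $\av{N_*}$ and $CK^6\cN^2\sqrt\delta$ to $\av{N_*^2}$.

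Translation invariance lets us evaluate $D$ and $Y$ at the origin, where $|\psi'|\leq CN_*/\cN$. Therefore
\begin{equation}
D\leq B\delta~,\qquad Y\leq CBK^3\sqrt\delta~,\qquad
\av{N_*^2}\leq C\cN^2\big(1+K^6\sqrt\delta\big)~.
\label{DY}
\end{equation}
By (\ref{suf}), (\ref{K}) and (\ref{delta}), $K^6\sqrt\delta\leq CK^8e^{-\cN/4}\leq Ce^{-C_0/4}$. A large $C_0$ then makes both $D$ and $Y$ smaller than $\theta B/4$.

From (\ref{rhop}), $d(\rho-B)/d\ln a\leq-3\rho_{th}\leq-3(\rho-B)$. Hence $\rho_{th}\leq\rho_0(a_0/a)^3+D$, while $\rho\geq3B/4$. Inserting these bounds in (\ref{rhop}) gives (\ref{w}).

\medskip\noindent\textit{(iv) Passage to radiation.} Since $\Phi(\psi)\leq3\psi$ and $\Phi'\leq3$, both $U$ and $|W|$ are at most $CN$. As $E\geq m$, at all times $\rho_c\leq C\rho_{kin}$ and $|p_c|\leq C\rho_{kin}$. By (\ref{rhop}), $1+w$ then lies between two positive constants.

Equations (\ref{fried}) give $d(1/H)/dt=\frac32(1+w)$. At late times, therefore, $\rho$ lies between two positive multiples of $t^{-2}$, and $T=O(t^{-1/2})$. On the other hand $\rho_c+p_c\geq0$, so (\ref{heat}) and (\ref{theta}) imply
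\begin{equation}
\dot\rho_c\leq-\Gamma\rho_c/C+\Gamma\chi(T)~,\qquad\chi(T)\leq Ce^{-m/2T}~.
\end{equation}
Thus $\rho_c$ and $p_c$ fall faster than any power of $t$. The photons dominate and $w\to1/3$, which completes the derivation.

\medskip
The model belongs to the class of section \ref{sec-dur}. It is admissible with $J$ independent of $b$ (see the Appendix). Averaging the sum in (\ref{moment}) over a ball of radius $b$ bounds it by $\av{N_*+N_*^2/\cN}/b^3$, which is at most $Cn_0$ by (\ref{DY}). The entropy is positive and bounded by (\ref{gibbs}). So $M$ and $C_*$ do not depend on $b$, $\Gamma$ or $H_0$.

Conditions (\ref{nec}) and (\ref{suf}) therefore hold for one and the same family. Since $1/b\leq n_0^{1/3}$, at fixed $\Gamma$ and small $H_0$ \textit{the least $\cN$ which allows an $e$-fold of acceleration lies between two constant multiples of} $\ln(\Gamma/H_0)$. The range needed grows only as the cube root of this logarithm, and so stays far below the Hubble length.

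\section{Final remarks\label{sec-fin}}

The suggestion of \cite{ACM}, that forces between the constituents can drive an acceleration which ends in a radiation era, can be realized. It cannot be realized in equilibrium, where it was first sought. A negative pressure forces entropy production, Eq.~(\ref{main}), and the available entropy limits its duration, Eq.~(\ref{efold}). The model of section \ref{sec-ex} shows that the exponential in $\cN$ appearing in this limit cannot be replaced by any slower growth.

Nucleation theory would suggest the same scaling for a supercooled phase with a barrier proportional to $\cN$. What has been added is a proof, valid in arbitrarily large volumes, that this scaling is attained and that no other admissible fluid does better.

The results have definite limits. They fix the order of the threshold and not its coefficient. The constant $c$ in (\ref{main}) is far too large to decide a case with a particular finite $\Gamma/H$, such as the hadronic era. The particles are classical, the forces are instantaneous, and creation occurs one particle at a time, so that no charge is conserved. The discontinuous potential of \cite{ACM} is covered in equilibrium by (\ref{pos}); out of equilibrium, only its smoothed versions with a power-law core are covered. Finally, gravitation responds here to the mean sources alone, and we make no claim about the perturbations left by the accelerated period.

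\appendix

\section{Appendix: Admissible interactions}

\subsection{Pair potentials}

Let $U=\sum_{i<j}v(r_{ij})$, where $v$ is twice continuously differentiable for $r>0$ and vanishes for $r\geq b$. Suppose that, as $r\to0$,
\begin{equation}
(r\partial_r)^l\,v=v_0(-q)^l\,r^{-q}\,[1+o(1)]~,\qquad l=0,1,2~,
\end{equation}
with $v_0>0$ and $q>3$. A smoothly truncated Lennard-Jones potential is an example. In this subsection $C$ may depend on $v$ and $b$. For $r\leq2b$ we have
\begin{equation}
\min\{v,\,-rv'\}\geq\tfrac12v_0\,r^{-q}-C~,\qquad|(r\partial_r)^2v|\leq Cr^{-q}~.
\label{vb}
\end{equation}
In particular $-v$ and $rv'$ are bounded above, which gives (I) for $J\geq C\cN$.

The other properties follow from the usual superstability argument \cite{Ruelle}. Let $N_2$ be the number of pairs with $r_{ij}\leq2b$, and $F$ the sum of $r_{ij}^{-q}$ over them. Divide space into cells of side $d<b$, with occupations $N_\iota$. Then
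\begin{equation}
N_2\leq C\left(\frac bd\right)^3\sum_\iota N_\iota^2
\leq C\left(\frac bd\right)^3\left[N+2(\sqrt3\,d)^qF\right]~.
\end{equation}
As $q>3$, the coefficient of $F$ can be made as small as we wish. Summing (\ref{vb}) over pairs then gives
\begin{equation}
\min\{U,\,-W\}\geq\tfrac14v_0F-CN~.
\label{super}
\end{equation}
This contains (II). If $W\geq0$ it also gives $F\leq CN$. For $\lambda\leq1/2$, the second derivative of $U(e^{-\lambda}\xi)$ involves only pairs with $r_{ij}\leq2b$ and is at most $CF$. Taylor's formula then gives (III).

It remains to bound the state. Let $n=\av N/V$. Since $N_2\leq CF$, Eq.~(\ref{super}) yields $\av{N_2}/V\leq C(\rho+n)$. The Schwarz inequality over cells of fixed size yields $n^2\leq C(n+\av{N_2}/V)$. A bound on $\rho$ therefore bounds $n$ and $\av{N_2}/V$, which is (\ref{moment}). It also bounds $\rho_{kin}\leq\rho+Cn$, and then $s$ from above through (\ref{gibbs}). Lastly, $sa^3$ does not decrease, so $s$ never falls below the smaller of zero and its initial value. The constant $M$ of section \ref{sec-efold} is thus independent of $\Gamma/H_0$.

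\subsection{The saturating interaction}

For the model (\ref{model}) we have $0\leq\Phi'\leq3$ and $-6\leq\Phi''\leq0$. In this subsection $C$ depends only on $h$. For $|\lambda|\leq1/2$, each particle contributes at most $Cb^3/\cN=C/n_0$ to the integrals of $\psi_\lambda$, $|\partial_\lambda\psi_\lambda|$ and $|\partial_\lambda^2\psi_\lambda|$.

By (\ref{scale}), $W\leq3U\leq CBN/n_0$, which is (II). Differentiating twice,
\begin{equation}
\frac{d^2U(e^\lambda\xi)}{d\lambda^2}=Be^{3\lambda}\int\left[9\Phi+6\Phi'\partial_\lambda\psi_\lambda
+\Phi'\partial^2_\lambda\psi_\lambda+\Phi''(\partial_\lambda\psi_\lambda)^2\right]d^3y~.
\end{equation}
The last term is not positive and the others add up to at most $CBN/n_0$. This gives (III).

For (I), let $\psi_\xi$ and $\psi_\omega$ be the fields of the two configurations. The integrands of $U(\xi|\omega)$ and $W(\xi|\omega)$ vanish unless both fields are non-zero. At such points, only particles of $\xi$ within $b$ of $\omega$ contribute to $\psi_\xi$. By concavity,
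\begin{equation}
-3\psi_\xi\leq\Phi(\psi_\xi+\psi_\omega)-\Phi(\psi_\xi)-\Phi(\psi_\omega)\leq0~,
\end{equation}
which gives the bound on $-U(\xi|\omega)$ and shows that $U(\xi|\omega)\leq0$. The integrand of $[W(\xi|\omega)-3U(\xi|\omega)]/B$ is
\begin{multline}
\left[\Phi'(\psi_\xi+\psi_\omega)-\Phi'(\psi_\xi)\right]\psi_\xi'
+\left[\Phi'(\psi_\xi+\psi_\omega)-\Phi'(\psi_\omega)\right]\psi_\omega'\\
\leq3|\psi_\xi'|+6\,\psi_\xi\,|\psi_\omega'|~.
\end{multline}
Within $b/2$ of a particle $\vec x$ we have $|\psi_\omega'|\leq CN_b(\vec x)/\cN$. Integration gives $W(\xi|\omega)\leq(CB/n_0){\sum}'Q(\vec x)$. The interaction is therefore admissible with $J=\max\{T_2,\,CB/n_0\}$, independently of $b$.

\end{document}
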